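\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\IP}[1]{\left\langle #1 \right\rangle}
\newcommand{\N}{\nabla}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[A short proof of the concentration-collapse decomposition]{A short proof of the concentration-collapse decomposition for $L^2$ flow singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

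\begin{abstract}
We give a short proof of Streets' concentration-collapse decomposition for singularities of the $L^2$ curvature flow in dimensions three and four. The main step is a point-picking result, valid for any smooth family of complete metrics, in which the weighted bound that selects the point also controls the distortion of distances. Together with a linear energy estimate this yields the theorem directly, without tubular averaging, blowup limits, or $\epsilon$-regularity for critical metrics. In dimension four the energy threshold is a universal multiple of the collapsing threshold, and so does not depend on the initial energy.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{Background}

The \emph{$L^2$ flow} on a compact manifold $M^n$ is the fourth-order equation
\begin{align*}
\del_t g = -\grad \FF, \qquad \text{where} \quad \FF(g) = \int_M \brs{\Rm}^2 dV_g.
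\end{align*}
Streets proved that solutions exist for a short time \cite{S08}, and that they continue as long as the curvature stays bounded \cite{S13}. The model for their singularities is the Yang-Mills flow, which stays smooth in dimensions two and three (R\aa de \cite{Rade}), and in dimension four can become singular only by concentrating energy (Struwe \cite{Struwe}). A family of metrics can also degenerate by collapsing. The main result of \cite{S16} is that for the $L^2$ flow in dimensions $n \leq 4$, concentration and collapse account for every point at which the curvature blows up. Our purpose is to give an elementary proof of this result.

\subsection{Statement of singularity decomposition}

Below, $\nu_3$ is the volume ratio at the scale of curvature, $\TT_\mu = \{\nu_3 \leq \mu\}$ is the thin set, and $P_r$ is a parabolic ball. These are defined as in \cite{S16} and recalled in \S\ref{prelim}. Since $\grad\FF$ is a local expression in the metric, we need not assume that $M$ is compact: a \emph{solution} is a smooth family of complete metrics satisfying the flow equation.

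\begin{thm}[Concentration-Collapse Decomposition] \label{four}
There is a universal constant $c_0>0$ with the following property. Let $(M^4,g_t)$ be a solution to the $L^2$ flow on $[0,T)$, $T \leq \infty$, and suppose $\limsup_{t \to T} \brs{\Rm}(x,t) = \infty$ for some $x \in M$. Then for each $\mu>0$ at least one of the following holds:
\begin{enumerate}
\item $\displaystyle \limsup_{t \to T} \int_{B_r(x,t)} \brs{\Rm}^2 \geq c_0 \mu$ for every $r>0$,
\item $\displaystyle \liminf_{t \to T} d(x,\TT_\mu(g_t),t) = 0$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{S16}, which assumes $\FF(g_0) \leq E$ and has a constant $\epsilon(E,\mu)$ in place of $c_0\mu$. We also recover the three-dimensional statement \cite[Theorem 1.6]{S16}.

\begin{thm} \label{three}
Let $(M^3,g_t)$ be a compact solution to the $L^2$ flow on $[0,T)$, $T \leq \infty$, and suppose $\limsup_{t \to T} \brs{\Rm}(x,t) = \infty$. Then $\liminf_{t \to T} d(x,\TT_\mu(g_t),t) = 0$ for each $\mu>0$.
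\end{thm}

Both theorems follow from one local estimate.

\begin{thm} \label{local}
There is a universal constant $c_0>0$ with the following property. Let $(M^n,g_t)$, $n \leq 4$, be a solution to the $L^2$ flow on $[t_0-r^4,t_0]$ with $\brs{\Rm}(x,t_0) \geq r^{-2}$. Then there exist $(y,s) \in P_r(x,t_0)$ and $\tau \in [t_0-r^4,t_0]$ such that
\begin{align*}
r^{4-n} \int_{B_r(x,\tau)} \brs{\Rm}^2 dV_{g_\tau} \geq c_0\, \nu_3(y,s).
\end{align*}
\end{thm}

\subsection{Tools required for Theorem \ref{local}}

The central difficulty is to find, near a point of large curvature, a parabolic cylinder on which the curvature is controlled by its value at the center. The distances that define ``near'' change with time, and the center may be many curvature scales away from the original point. For Ricci flow one has Perelman's distance estimate \cite[Lemma 8.3]{Perelman}, which rests on the second variation of length. Streets replaces it by tubular averaging: he builds tubular neighborhoods of time-dependent quasi-geodesics, and bounds the change of length using noncollapsing and the dissipation of $\FF$ (\cite[\S 3, \S 6.1]{S16}; see \cite{Zergaenge} for further applications). He then extracts a local blowup limit, shows that it is critical, and applies an $\epsilon$-regularity theorem for critical metrics proved in \cite[\S 5]{S16}. We know of no other proof of the decomposition.

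Our first tool, Proposition \ref{picking}, finds the cylinder by a one-variable calculation. Let $f$ be a curvature quantity with $\brs{\del_t g} \leq \Lambda f^2$, and let $A$ be the maximum of $\rho^2 f$, where
\begin{align*}
\rho(z,t) = \max\{t^{\frac14} - d(x,z,t),\, 0\}.
\end{align*}
Then $\brs{\del_t g} \leq \Lambda A^2 \rho^{-4}$. Along a minimizing geodesic running back to $x$ the weight $\rho$ grows at unit speed, so this bound integrates to a multiple of $A^2\rho^{-3}$, \emph{however long the geodesic is}. This is exactly enough to keep $\rho$ nearly constant on a cylinder at the scale of curvature around the maximum point.

The second tool, Proposition \ref{smoothing}, is a mean value inequality on such a cylinder. Once four derivatives of curvature are bounded, the evolution equations we need are linear with bounded coefficients, and integration by parts bounds the curvature at the center by the average energy. This takes the place of both the blowup limit and the elliptic theory.

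\begin{rmk}
Following a weighted maximum by a mean value inequality is the classical scheme of Schoen \cite{Schoen} and Choi-Schoen \cite{CS}. Parabolic estimates of this type appear in \cite{Ecker} for mean curvature flow and in \cite{Ye} for Ricci flow. A weighted maximum is also used in \cite[\S 4]{S16}, where distances are controlled by a curvature bound assumed on the whole parabolic ball. What we add is the observation that, for the weight above, the weighted bound controls distances by itself. The resulting inequality (\ref{lip}) resembles the H\"older estimate of Buzano-Di Matteo \cite{BDM} for the regularity scale of a Ricci flow.

The methods behind the second tool are known. Localized integral estimates for fourth-order flows appear in \cite{KS,S08}, lifting the flow to a tangent space is used in \cite{S13}, and counting preimages of the exponential map is an idea from \cite[\S 4]{CGT}. We prove what we need of these. The short-time existence results \cite[Theorems 1.8, 1.14]{S16} are separate from the decomposition, and we neither use nor reprove them.
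\end{rmk}

The paper is organized as follows. In \S\ref{prelim} we fix notation and record two standard lemmas. The mean value inequality is proved in \S\ref{smoothsec}. In \S\ref{ttsec} we prove the point-picking result and the three theorems.

\section{Preliminaries} \label{prelim}

\subsection{Definitions and notation}

Manifolds are connected and have no boundary. Unless stated otherwise $n \leq 4$, and $C,c$ are positive universal constants which may change from line to line.

\begin{defn}
For a smooth family of complete metrics $g_t$, write $d(x,z,t)$ for the $g_t$-distance, with $d(x,\emptyset,t)=\infty$, and set
\begin{align*}
B_r(x,t) &:= \{ z \in M \mid d(x,z,t) \leq r \},\\
P_r(x,t) &:= \{ (z,s) \mid t-r^4 \leq s \leq t,\ z \in B_r(x,s) \}.
\end{align*}
\end{defn}

The function $d(x,z,t)$ is continuous in $(z,t)$ and locally Lipschitz in $t$, and $P_r(x,t)$ is compact. This is clear for compact $M$. It holds in general because, for $t$ near any given $t'$, curves from $x$ of $g_t$-length at most $R$ stay in the compact set $B_{2R}(x,t')$.

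\begin{defn}
For a complete manifold $(M^n,g)$ and $\mu > 0$, set
\begin{align*}
f_k &:= \sum_{j=0}^k \brs{\N^j \Rm}^{\frac{2}{2+j}}, &
\sigma_3(x) &:= \sup \Big\{ r>0 \ \Big|\ \sup_{B_r(x)} f_3 \leq r^{-2} \Big\},\\
\nu_3(x) &:= \frac{\Vol B_{\sigma_3(x)}(x)}{\sigma_3(x)^n}, &
\TT_\mu(g) &:= \{ x \in M \mid \nu_3(x) \leq \mu \}.
\end{align*}
\end{defn}

We will only evaluate $\nu_3$ on nonflat metrics, for which $\sigma_3$ is finite. Replacing $g$ by $\lambda^{-2}g$ multiplies $f_k$ by $\lambda^2$, multiplies $\brs{\Rm}^2 dV$ by $\lambda^{4-n}$, and leaves $\nu_3$ unchanged.

\subsection{A Riemannian geometry lemma}

\begin{lemma} \label{exp}
Let $(M^n,g)$ be complete, with $\brs{\Rm} \leq 1$ on $B_3(y)$, and let $D_r \subset T_yM$ be the closed ball of radius $r$ about the origin. Then $\exp_y^* g$ is a Riemannian metric on $D_3$, and with respect to this metric:
\begin{enumerate}
\item The function $\psi(v) = 1-\brs{v}^2$ satisfies $\brs{\N\psi} + \brs{\N^2\psi} \leq C$ on $D_1$.
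\item Every smooth tensor field $u$ satisfies $\brs{u}^2(0) \leq C \sum_{i=0}^3 \int_{D_{1/2}} \brs{\N^i u}^2$.
\item Every point of $B_1(y)$ has at most $C/\Vol B_1(y)$ preimages in $D_1$ under $\exp_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $3<\pi$, Rauch comparison shows that $\exp_y$ is nonsingular on $D_3$, and that $\exp_y^*g$ is uniformly equivalent to the Euclidean metric there. Hessian comparison for the radial function $\brs{v}$ gives (1). For (2), apply the Euclidean embeddings $W^{1,8} \subset C^0$, $W^{1,4} \subset L^8$ and $W^{1,2} \subset L^4$ on $D_{1/2}$ in turn to the functions $\brs{\N^i u}$, using Kato's inequality $\brs{\N \brs{\N^i u}} \leq \brs{\N^{i+1}u}$.

For (3), suppose $z \in B_1(y)$ has $N$ preimages in $D_1$. Join $z$ to any $w \in B_1(y)$ by a path of length at most $2$. By the Gauss lemma this path lifts, from each of the $N$ preimages, to a path in $D_3$. By uniqueness of lifts the endpoints are distinct. So every $w \in B_1(y)$ has at least $N$ preimages in $D_3$, and $N \Vol B_1(y) \leq \Vol(D_3,\exp_y^*g) \leq C$.
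\end{proof}

\subsection{\texorpdfstring{$L^2$}{L2} flow background}

Write $\Sc$ for the scalar curvature and $*$ for a universal linear combination of contractions. By the formula for $\grad\FF$ (\cite[Proposition 4.70]{Besse}), the flow equation has the form
\begin{align} \label{flow}
\del_t g = 4\Delta \Rc - 2\N^2 \Sc + \Rm * \Rm.
\end{align}
Hence $\lambda^{-2} g_{s+\lambda^4 t}$ is a solution whenever $g_t$ is, and for a universal constant $\Lambda$,
\begin{align} \label{speed}
\brs{\del_t g} \leq \Lambda f_4^2, \qquad \brs{\N \del_t g} \leq \Lambda f_4^{\frac52}.
\end{align}

Set $u_k := \N^k \Rm$, and let $Q_k$ stand for any expression of the form
\begin{align*}
Q_k = \sum_{i+j=k+2} u_i * u_j + \sum_{i+j+l=k} u_i * u_j * u_l.
\end{align*}

\begin{lemma}[cf. \cite{S08}] \label{evolution}
Along the $L^2$ flow, $\del_t u_k = -2\N^a\N^b\N_b\N_a u_k + Q_k$ for all $k \geq 0$.
\end{lemma}

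\begin{proof}
Note that $\N Q_k = Q_{k+1}$, and that reordering the derivatives in $u_{k+4}$ changes it by a term $Q_k$. So it suffices to show $\del_t u_k = -2\Delta^2 u_k + Q_k$. With $h = \del_t g$ we have $\del_t \Rm = L(h) + h * \Rm$, where
\begin{align*}
L(h)_{ijkl} = \tfrac12 \left( \N_i\N_k h_{jl} - \N_i\N_l h_{jk} - \N_j\N_k h_{il} + \N_j\N_l h_{ik} \right).
\end{align*}
The second Bianchi identity gives $L(-2\Rc) = \Delta\Rm + \Rm*\Rm$ (\cite[\S 7]{Hamilton}). Reordering derivatives, we find $L(4\Delta\Rc) = -2\Delta^2\Rm + Q_0$ and $L(\N^2\Sc) = Q_0$. With (\ref{flow}) this proves the case $k=0$. The rest follows by induction, since $\del_t u_{k+1} = \N\del_t u_k + \N h * u_k$ and $\N h * u_k = Q_{k+1}$.
\end{proof}

\section{Local smoothing property} \label{smoothsec}

In this section we prove the mean value inequality. We assume a bound on $f_4$, rather than on $f_3$, so that $Q_k$ is linear in the uncontrolled derivatives for all the $k$ required by Lemma \ref{exp}(2).

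\begin{prop} \label{smoothing}
Let $(M^n,g_t)$ be a solution to the $L^2$ flow on $[-1,0]$, and suppose $f_4 \leq 1$ on $B_3(y,0) \times [-1,0]$. Then
\begin{align*}
\sum_{j=0}^4 \brs{\N^j \Rm}^2(y,0) \leq \frac{C}{\Vol_{g_0} B_1(y,0)} \int_{-1}^0 \int_{B_1(y,0)} \brs{\Rm}^2 dV_{g_t}\, dt.
\end{align*}
\end{prop}

\begin{proof}
Pull the solution back to $D_1$ by the exponential map of $g_0$ at $y$, and let $\phi(v,t) = (1+t)(1-\brs{v}^2)$, so that $0 \leq \phi \leq 1$. By (\ref{speed}) the metric and its connection have bounded time derivatives. Hence Lemma \ref{exp}(1) gives $\brs{\del_t\phi} + \brs{\N\phi} + \brs{\N^2\phi} \leq C$ on $D_1 \times [-1,0]$. Unmarked integrals below are over $D_1$ with respect to $g_t$. Integration by parts produces no boundary terms, because $\phi$ vanishes on $\del D_1$. Fix $0 \leq k \leq 7$ and set
\begin{align*}
I_j := \int \phi^{2j} \brs{u_j}^2, \qquad S := I_0 + \dots + I_{k+1}.
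\end{align*}

First we interpolate. For $1 \leq j \leq k+1$, one integration by parts gives
\begin{align*}
I_j \leq C \int \brs{u_{j-1}} \left( \phi^{2j}\brs{u_{j+1}} + \phi^{2j-1}\brs{u_j} \right) \leq C I_{j-1}^{\frac12} \left( I_{j+1}^{\frac12} + I_j^{\frac12} \right).
\end{align*}
Thus $I_j \leq \theta I_{j+1} + C_\theta I_{j-1}$ for every $\theta>0$. By induction on $j$ we get $I_j \leq \theta I_{j+1} + C_\theta I_0$ for every $\theta>0$, and therefore
\begin{align} \label{interp}
S \leq \theta I_{k+2} + C_\theta I_0 \qquad \text{for every } \theta > 0.
\end{align}

Next we use the equation. Each monomial in $Q_k$ carries at most $k+2 \leq 9$ derivatives, so all of its factors except possibly one are among $u_0,\dots,u_4$, which are bounded. Hence $\brs{Q_k} \leq C\sum_{j \leq k+2}\brs{u_j}$. Also, by the bounds on $\phi$,
\begin{align*}
\brs{\N^2(\phi^{2k+4}u_k) - \phi^{2k+4}u_{k+2}} \leq C\phi^{k+2}\left( \phi^{k+1}\brs{u_{k+1}} + \phi^k\brs{u_k} \right).
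\end{align*}
The time derivatives of $\phi$, of the norm and of the volume form contribute at most $CI_k$ to the next expression. So Lemma \ref{evolution} and two integrations by parts give
\begin{align*}
\frac{d}{dt} \int \phi^{2k+4}\brs{u_k}^2
&\leq -4\int \IP{u_{k+2}, \N^2(\phi^{2k+4}u_k)} + 2\int \phi^{2k+4}\brs{u_k}\brs{Q_k} + CI_k\\
&\leq -4I_{k+2} + C I_{k+2}^{\frac12} S^{\frac12} + CS\\
&\leq -3I_{k+2} + CS \ \leq\ CI_0,
\end{align*}
where the last step is (\ref{interp}). Now integrate in time. Since $\phi=0$ at $t=-1$, and $\phi \geq \frac34$ on $D_{1/2} \times \{0\}$, we obtain
\begin{align*}
\int_{D_{1/2}} \brs{u_k}^2 dV_{g_0} \leq C\int_{-1}^0 I_0\,dt, \qquad 0 \leq k \leq 7.
\end{align*}
By Lemma \ref{exp}(2), $\brs{u_j}^2(y,0)$ obeys the same bound for $j \leq 4$. Finally, Lemma \ref{exp}(3) gives
\begin{equation*}
I_0(t) \leq \frac{C}{\Vol_{g_0}B_1(y,0)} \int_{B_1(y,0)} \brs{\Rm}^2 dV_{g_t}. \qedhere
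\end{equation*}
\end{proof}

\section{Thick-thin decomposition} \label{ttsec}

\subsection{A point-picking result}

The next statement holds in every dimension, and involves no flow equation, energy bound or volume bound.

\begin{prop} \label{picking}
Given $\Lambda>0$ there exists $\delta \in (0,1)$ with the following property. Let $g_t$, $t \in [0,r^4]$, be a smooth family of complete metrics on $M$, let $x \in M$, and let $f \geq 0$ be a continuous function on $M \times [0,r^4]$ such that
\begin{align*}
\brs{\del_t g} \leq \Lambda f^2, \qquad f(x,r^4) \geq r^{-2}.
\end{align*}
Then there is a point $(y,s)$ with $K := f(y,s) \geq f(x,r^4)$ such that, for $\ell := \delta K^{-\frac12}$, the cylinder $B_\ell(y,s) \times [s-\ell^4,s]$ lies in $P_r(x,r^4)$, and $f \leq 2K$ on this cylinder.
\end{prop}

\begin{proof}
Let $\rho(z,t) = \max\{t^{\frac14} - d(x,z,t),0\}$. This function is supported in the compact set $P_r(x,r^4)$, so $\rho^2 f$ attains its maximum $A$ at some point $(y,s)$. Put $\rho_0 = \rho(y,s)$ and $K = f(y,s)$. Then
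\begin{align*}
A = \rho_0^2 K \geq r^2 f(x,r^4) \geq 1,
\end{align*}
and $K \geq f(x,r^4)$ because $\rho_0 \leq r$.

Fix $z \in M$. The function $t \mapsto \rho^4(z,t)$ is locally Lipschitz for $t>0$. We claim that at every $t \in (0,r^4)$ where it is differentiable,
\begin{align} \label{lip}
\brs{\del_t \rho^4} \leq (1+\Lambda)A^2.
\end{align}
If $\rho(z,t)=0$, the function is at a minimum and its derivative vanishes. Suppose $\rho(z,t)>0$, and let $\gamma$ be a unit speed minimizing $g_t$-geodesic from $z$ to $x$. The length of this fixed curve is at least $d(x,z,\cdot)$ at all times, with equality at time $t$, so the two have the same derivative at $t$. Moreover $\rho(\gamma(a),t) = \rho(z,t)+a$. Since $f \leq A\rho^{-2}$, it follows that
\begin{align*}
\brs{\del_t d(x,z,t)} \leq \frac12 \int_\gamma \brs{\del_t g} \leq \frac{\Lambda A^2}{2} \int_0^\infty \frac{da}{(\rho(z,t)+a)^4} = \frac{\Lambda A^2}{6\rho(z,t)^3}.
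\end{align*}
Using $\rho \leq t^{\frac14}$ we conclude that
\begin{align*}
\brs{\del_t \rho^4} \leq \rho^3 t^{-\frac34} + 4\rho^3\brs{\del_t d} \leq 1 + \tfrac23 \Lambda A^2,
\end{align*}
which proves (\ref{lip}), as $A \geq 1$.

Now choose $\delta \in (0,1)$ so that $(1-\delta)^4 - (1+\Lambda)\delta^4 \geq \frac14$. We have $A^2\ell^4 = \delta^4\rho_0^4$. In particular $\ell \leq \delta\rho_0$ and $\ell^4 < \rho_0^4 \leq s$. Let $z \in B_\ell(y,s)$ and $t \in [s-\ell^4,s]$. The triangle inequality gives $\rho(z,s) \geq (1-\delta)\rho_0$, and then (\ref{lip}) gives
\begin{align*}
\rho^4(z,t) \geq (1-\delta)^4\rho_0^4 - (1+\Lambda)A^2\ell^4 \geq \tfrac14\rho_0^4.
\end{align*}
Hence $(z,t) \in P_r(x,r^4)$, and $f(z,t) \leq A\rho(z,t)^{-2} \leq 2A\rho_0^{-2} = 2K$.
\end{proof}

\begin{rmk}
Applied to the $L^2$ flow with $f=f_3$ and $r = f_3(x,t)^{-\frac12}$, the proposition gives a controlled cylinder within distance $f_3(x,t)^{-\frac12}$ of $x$, in every dimension. The construction in \cite[\S 6.1]{S16} gives a distance of order $f_3(x,t)^{-\eta}$, with $\eta=\frac14$ for $n=3$ and $\eta=\frac1{10}$ for $n=4$. The scale-invariant exponent $\frac12$ is the one hoped for in \cite[Remark 6.2]{S16}.
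\end{rmk}

\subsection{Proofs of Theorems}

\begin{proof}[Proof of Theorem \ref{local}]
Translate time so that $t_0=r^4$. By (\ref{speed}) and the inequality $f_4 \geq \brs{\Rm}$, Proposition \ref{picking} applies to $f=f_4$, with a universal $\delta$. Let $(y,s)$, $K$ and $\ell$ be as given there, and put $\lambda = \ell/3$. Since $K \geq r^{-2}$ we have $\lambda \leq r$. The solution $\bar g_t = \lambda^{-2}g_{s+\lambda^4t}$, whose geometric quantities we mark with a bar, satisfies
\begin{align*}
\bar f_4(y,0) = \frac{\delta^2}{9}, \qquad \bar f_4 \leq \frac{2\delta^2}{9} \leq 1 \quad \text{on } \bar B_3(y,0) \times [-1,0].
\end{align*}
So Proposition \ref{smoothing} applies to $\bar g_t$, and its left side is at least a universal positive constant. Thus for some $t' \in [-1,0]$,
\begin{align} \label{energy}
\int_{\bar B_1(y,0)} \brs{\overline{\Rm}}^2 dV_{\bar g_{t'}} \geq c \Vol_{\bar g_0} \bar B_1(y,0).
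\end{align}

Let $\sigma$ be the radius $\sigma_3(y)$ of the metric $\bar g_0$. It is finite since $\bar g_0$ is not flat, and $\sigma \geq 1$ since $\bar f_3 \leq \bar f_4 \leq 1$ on $\bar B_1(y,0)$. By definition $\brs{\overline{\Rm}} \leq \sigma^{-2}$ on $\bar B_\sigma(y,0)$, so the Bishop-Gromov inequality on this ball gives
\begin{align} \label{volume}
\Vol_{\bar g_0} \bar B_1(y,0) \geq c\,\sigma^{-n} \Vol_{\bar g_0} \bar B_\sigma(y,0) = c\,\nu_3(y,s).
\end{align}
Set $\tau = s+\lambda^4t'$. The cylinder of Proposition \ref{picking} lies in $P_r(x,r^4)$, so $B_\lambda(y,s) \subset B_r(x,\tau)$. Using $\lambda \leq r$ and $n \leq 4$, and then (\ref{energy}) and (\ref{volume}) in the original scale, we obtain
\begin{equation*}
r^{4-n}\int_{B_r(x,\tau)} \brs{\Rm}^2 dV_{g_\tau} \geq \lambda^{4-n}\int_{B_\lambda(y,s)} \brs{\Rm}^2 dV_{g_\tau} \geq c_0\,\nu_3(y,s). \qedhere
\end{equation*}
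\end{proof}

\begin{proof}[Proof of Theorems \ref{four} and \ref{three}]
Suppose $\liminf_{t \to T} d(x,\TT_\mu(g_t),t)>0$. Then there are $r_0>0$ and $T_0<T$ such that $B_{r_0}(x,t)$ is disjoint from $\TT_\mu(g_t)$ for all $t \in [T_0,T)$. Choose times $t_i \to T$ with $r_i := \brs{\Rm}(x,t_i)^{-\frac12} \to 0$. For large $i$ we have $r_i \leq r_0$ and $t_i-r_i^4 \geq T_0$, so $P_{r_i}(x,t_i)$ contains no thin point. Theorem \ref{local} then provides times $\tau_i \in [t_i-r_i^4,t_i]$ with
\begin{align*}
\int_{B_{r_i}(x,\tau_i)} \brs{\Rm}^2 dV_{g_{\tau_i}} \geq c_0\,\mu\, r_i^{n-4}.
\end{align*}
If $n=4$, this gives alternative (1) of Theorem \ref{four}, because $r_i \to 0$ and $\tau_i \to T$. If $n=3$ and $M$ is compact, the right side tends to infinity, while the left side is at most $\FF(g_{\tau_i}) \leq \FF(g_0)$. This contradiction proves Theorem \ref{three}.
\end{proof}

\end{document}
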